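# Vacuum energies of two-dimensional pure supersymmetric gauge theories

Claude

*Autonomous unpublished manuscript*

We bound the vacuum energy of pure two-dimensional (2,2) gauge theory for every compact connected semisimple gauge group and every discrete theta angle. Gu, Sharpe and Zou argued, from the Coulomb branch and from mirrors, that supersymmetric vacua exist for only one angle. That analysis gives no value for the energy and does not exclude restoration of supersymmetry in infinite volume. We work with the full nonabelian theory, regularized on a spatial lattice with an exact nilpotent supercharge. At every coupling and lattice spacing, we prove that the vacuum energy vanishes for one angle. For every other angle, its density lies between two positive constants independent of the volume. The two bounds meet at strong lattice coupling, where they determine all the string tensions. The upper bound is independent of the lattice spacing, but the lower bound is not.

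## 1 Introduction

Aharony, Razamat, Seiberg and Willett [1] proposed that pure (2,2) $SU(k)$ gauge theory flows to $k-1$ free twisted chiral multiplets. Other groups were studied with nonabelian mirrors in [2,3]. Gu, Sharpe and Zou [4] treated the remaining non-simply-connected groups. They found supersymmetric vacua for exactly one discrete theta angle, and concluded that supersymmetry is broken for the others. Eager and Sharpe [5] supported this by computing elliptic genera in low-rank examples.

These arguments leave three questions open.

* The Coulomb branch and mirror computations remove the strongly coupled locus on which W bosons are massless. A vanishing elliptic genus does not exclude paired vacua there.
* Even if there is no supersymmetric vacuum on any finite circle, the energy density may tend to zero as the circle grows, restoring supersymmetry [6].
* Neither method computes the order parameter, the vacuum energy density. Lattice simulations have found values compatible with zero [7,8], but those do not address the angles for which breaking is predicted.

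In this note we settle the first two questions in a Hamiltonian lattice regularization, and bound the order parameter from both sides. The main step is to construct, for each breaking angle, a bounded gauge-invariant operator on one site and one link whose anticommutator with the supercharge is exactly $1$. The construction covers all field configurations, including those with massless W bosons.

Several ingredients come from earlier work. The supercharge is the equivariant differential used by Sugino [9] on Euclidean lattices, written here as an operator. A different spatial lattice for this theory appears in [10]. Local operators having a constant anticommutator with the supercharge were used in fermion chains by Sannomiya, Katsura and Nakayama [11], and by Moriya [12], who deduced a positive energy density. Our trial states use Witten's localization [13], with a gauge slice of the kind familiar from matrix quantum mechanics [14]. What is new is the construction of the bounded local operator in a nonabelian gauge theory with noncompact scalars, and the resulting bounds.

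In section 2 we define the theory and state the result. Section 3 proves the lower bound and section 4 the upper bound. In section 5 we tabulate the outcome and compare with [4] and with decomposition.

## 2 Review and overview

### 2.1 Coulomb branch

Write $G=\tilde G/K$, with $\tilde G$ compact, semisimple and simply connected, and $K$ central. Let $n=\dim G$. We fix an invariant inner product on $\mathfrak g$ and use it to identify a Cartan subalgebra $\mathfrak t$ with its dual. Let $\mathcal W$ be the weight lattice and $\mathcal W_G\subset\mathcal W$ the lattice of weights of $G$. A discrete theta angle is a character of $K$, that is, a class $\theta\in\mathcal W/\mathcal W_G$.

In the conventions of [4, section 2.1], integrating out the W bosons shifts $\theta$ by $\rho$, half the sum of the positive roots. The electric flux on the Coulomb branch therefore lies in

$$\Lambda_\theta=\theta+\rho+\mathcal W_G. \tag{2.1}$$

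We denote by $\lambda$ a shortest vector of $\Lambda_\theta$. Since $2\rho\in\mathcal W_G$, we have $\lambda=0$ exactly when $\theta=\rho$ modulo $\mathcal W_G$. This is the angle singled out in [4].

### 2.2 Lattice theory

Take a periodic chain with $N\ge2$ sites, spacing $a$ and length $L=Na$. Site $x$ carries $\sigma_x=u_x+iv_x$, with $u_x,v_x\in\mathfrak g$. Link $x$, which joins $x$ to $x+1$, carries $g_x\in\tilde G$. Gauge transformations act by

$$g_x\mapsto\gamma_xg_x\gamma_{x+1}^{-1},\qquad \sigma_x\mapsto{\rm Ad}_{\gamma_x}\sigma_x.$$

A wave function is a differential form in the $g_x$ and a form of type $(0,*)$ in the $\sigma_x$. We use the $L^2$ norm given by the bi-invariant metric on links and the flat metric on sites. The one-forms are the gauginos. Exterior multiplication by orthonormal one-forms is denoted $\psi_x$ on links and $\eta_x\propto d\bar\sigma_x$ on sites. Their adjoints $\psi_x^\dagger,\eta_x^\dagger$ are contractions, and the anticommutators are canonical.

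Let $\iota_x(\zeta)$ and $\iota'_x(\zeta)$ be contraction with the vector fields $\zeta g_x$ and $g_x\zeta$, extended complex linearly in $\zeta$. Each has norm $|\zeta|$. For gauge coupling $e$, put

$$\epsilon=(ea)^{-2},\qquad \bar\partial_x=\eta_x\cdot(\partial_{u_x}+i\partial_{v_x}).$$

The supercharge and Hamiltonian are

$$Q=\sum_x\Big(d_x+\iota_x(\sigma_x)-\iota'_x(\sigma_{x+1})+\epsilon\,\bar\partial_x-i\epsilon^{-1}[u_x,v_x]\cdot\eta_x^\dagger\Big),\qquad H=\frac{e^2a}{2}\{Q,Q^\dagger\}. \tag{2.2}$$

By Cartan's formula, the link terms square to the Lie derivative along the gauge transformation with parameter $\sigma$. They are holomorphic in $\sigma$, so they anticommute with $\bar\partial$. The site terms square to $[\sigma,\bar\sigma]\cdot\partial_{\bar\sigma}+[\sigma,\eta]\cdot\eta^\dagger$, which generates the same transformation on sites because $[\sigma,\sigma]=0$. Hence $Q^2=0$ on gauge-invariant states.

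To recognize the theory, let $\phi=e^2a\,\sigma$. Then

$$H=\sum_x\left[\frac{e^2a}{2}\Delta_x+\frac{e^2}{2a}\big(p_{{\rm Re}\,\phi_x}^2+p_{{\rm Im}\,\phi_x}^2\big)+\frac{|\phi_x-{\rm Ad}_{g_x}\phi_{x+1}|^2}{2e^2a}+\frac{a}{2e^2}\big|[{\rm Re}\,\phi_x,{\rm Im}\,\phi_x]\big|^2\right]+H_F.$$

Here $\Delta_x$ is the Hodge Laplacian of the link, which supplies the electric energy. The term $H_F$ consists of the Yukawa couplings and the hopping term $a^{-1}\sum_x\eta_x\cdot(\psi_x-{\rm Ad}_{g_{x-1}^{-1}}\psi_{x-1})$, with their adjoints. Free bosons and fermions share the dispersion relation $(2/a)|\sin(pa/2)|$, so there are no doublers. The classical continuum limit is pure (2,2) gauge theory, with $Q$ the A-type supercharge.

### 2.3 Discrete theta angles

The Hilbert space at angle $\theta$ consists of the gauge-invariant wave functions that transform by the character $\theta+\rho$ when any link is multiplied by an element of $K$. Equivalently, under left translation by a maximal torus, every link has weights in $\Lambda_\theta$.

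The shift by $\rho$ is a labelling convention. These weights are the Coulomb branch fluxes, as section 4 shows, so with this labelling $\theta$ has the same meaning as in [4].

Let $\mathcal C$ be the space of smooth compactly supported wave functions in this Hilbert space. A symmetric first-order operator with bounded propagation speed on a complete manifold is essentially self-adjoint on compactly supported smooth sections [15]. This applies to $Q+Q^\dagger$, and remains true after projection onto our Hilbert space. We take $Q$ to be the closure from $\mathcal C$. Since $Q^2=0$, the operator $Q+Q^\dagger$ is self-adjoint on the intersection of the two domains [16], and so agrees with the closure from $\mathcal C$. Thus $H=\frac12e^2a(Q+Q^\dagger)^2$ is well defined, and the vacuum energy is

$$E_0=\inf{\rm spec}\,H=\frac{e^2a}{2}\inf_{\varphi\in\mathcal C,\ \|\varphi\|=1}\big(\|Q\varphi\|^2+\|Q^\dagger\varphi\|^2\big). \tag{2.3}$$

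### 2.4 Result

**Theorem.** *There is a constant $C$, depending only on $G$ and the inner product, such that the following hold for all $e,a>0$, all $N\geq2$ and all $\theta$.*

*(a) The spectrum of $H$ contains $[\frac12e^2|\lambda|^2L,\infty)$. In particular, for $\theta=\rho$ the spectrum is $[0,\infty)$.*

*(b) For $\theta\ne\rho$ there are bounded odd gauge-invariant operators $\Psi_x$, acting only on site $x$ and link $x$, with $\{Q,\Psi_x\}=1$. Moreover,*

$$\frac{e^2|\lambda|^2}{2}\Big(1+\frac{C}{ea}\Big)^{-2(n-1)}\ \le\ \frac{E_0}{L}\ \le\ \frac{e^2|\lambda|^2}{2}. \tag{2.4}$$

Both bounds are independent of $L$, so for $\theta\neq\rho$ supersymmetry remains broken in infinite volume. As $ea\to\infty$,

$$E_0/L=\tfrac12e^2|\lambda|^2\big(1+O(1/ea)\big),$$

uniformly in $L$.

## 3 Broken supersymmetry

Throughout this section $\lambda\neq0$.

In an abelian theory the operator we want is easy to find. On a link of flux $\mu\ne0$, the contraction $\iota(\mu)/i|\mu|^2$ anticommutes with $Q$ to give $1$. In a nonabelian theory one would like to do the same in a Cartan subalgebra containing $\sigma$. However, that subalgebra is not unique when W bosons are massless, and it does not exist when $[u,v]\ne0$.

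We therefore use two approximate solutions, one for small and one for large $[u,v]$, and average over the choices. The error will be nilpotent, so it can be removed exactly.

### 3.1 Two approximate solutions

Fix $x$ and drop it from the notation. We work on the full space of forms on site $x$ and link $x$, with the $K$-character imposed but without gauge invariance.

The operators below contain no $\sigma$-derivatives. They therefore anticommute with the terms of $Q$ belonging to other sites and links, including $\iota'_{x-1}(\sigma_x)$. Define the *degree* to be the $\eta$-number minus the form degree on the link. It takes values between $-n$ and $n$.

For $\gamma\in\tilde G$, transport $\mathfrak t$, its roots and its Borel subalgebra $\mathfrak b$ by ${\rm Ad}_\gamma$, and call the results $\mathfrak t_\gamma$ and $\mathfrak b_\gamma$. Decompose $X\in\mathfrak g_{\mathbb C}$ accordingly as $X_0+X_\perp$, with $X_\perp=\sum_\alpha X_\alpha$. Put

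$$|X|_\gamma^2=\sum_\alpha|{\rm ht}\,\alpha|\,|X_\alpha|^2.$$

If $h$ is the largest height of a root, then $|X_\perp|\le|X|_\gamma\le\sqrt h\,|X|$.

**The link operator.** Let $P_\mu$ project onto weight $\mu\in\mathfrak t_\gamma$ for left translations of the link. Every weight that occurs has $|\mu|\ge|\lambda|$. Define

$$b_\gamma=\sum_\mu\frac{\iota(\mu)P_\mu}{i|\mu|^2}.$$

Contractions with elements of $\mathfrak t_\gamma$ commute with each $P_\mu$. Hence $b_\gamma^2=0$, $\|b_\gamma\|\le1/|\lambda|$, and $\{\iota(\sigma_0),b_\gamma\}=0$. Cartan's formula gives $\{d,b_\gamma\}=1$. Since left and right translations commute, $b_\gamma$ commutes with right translations and anticommutes with $\iota'$. Therefore

$$\{Q,b_\gamma\}=1+\{\iota(\sigma_\perp),b_\gamma\},\qquad \big\|\{\iota(\sigma_\perp),b_\gamma\}\big\|\le\frac{2|\sigma|_\gamma}{|\lambda|}. \tag{3.1}$$

**The site operator.** Let $w_\gamma\in\mathfrak t_\gamma$ satisfy $\langle\alpha,w_\gamma\rangle=-2\,{\rm ht}\,\alpha$ for all roots. Its length $|w|$ is independent of $\gamma$. Evaluating $\langle\bar\sigma,[w_\gamma,\sigma]\rangle$ once in terms of $u,v$ and once in root components gives

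$$F_\gamma(\sigma):=\langle w_\gamma,[u,v]\rangle=\sum_\alpha({\rm ht}\,\alpha)\,|\sigma_\alpha|^2. \tag{3.2}$$

For triangular matrices, this identity underlies Henrici's bound on the departure from normality [17]. Wherever $F_\gamma>0$, define

$$c_\gamma=\frac{i\epsilon\,w_\gamma\cdot\eta}{F_\gamma}.$$

Then $c_\gamma^2=0$ and

$$\{Q,c_\gamma\}=1+i\epsilon^2\,(\bar\partial F_\gamma^{-1})\;w_\gamma\cdot\eta. \tag{3.3}$$

Both $b_\gamma$ and $c_\gamma$ raise the degree by one. The error terms in (3.1) and (3.3) raise it by two.

### 3.2 Choosing between them

Set

$$R^2=\epsilon\,|w|\,|\lambda|/8.$$

Suppose that $\tau\in\mathfrak b_\gamma$ and $|\sigma-\tau|\le R/\sqrt h$, so that $|\sigma-\tau|_\gamma\le R$. Define

$$B_{\tau,\gamma}(\sigma)=\begin{cases}b_\gamma,&|\tau|_\gamma<4R,\\ c_\gamma(\sigma),&|\tau|_\gamma\ge4R,\end{cases}$$

and write $\{Q,B_{\tau,\gamma}\}=1+\mathcal N_{\tau,\gamma}$.

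In the first case $|\sigma|_\gamma\le5R$, and (3.1) gives $\|\mathcal N_{\tau,\gamma}\|\le10R/|\lambda|$.

In the second case let $m=|\tau|_\gamma$. Since $\tau$ has no negative-root components, (3.2) gives

$$F_\gamma(\sigma)\ge(m-R)^2-R^2\ge\tfrac12m^2,\qquad |\nabla F_\gamma(\sigma)|\le2\sqrt h\,|\sigma|_\gamma\le\tfrac52\sqrt h\,m.$$

It follows that

$$\|c_\gamma\|\le\frac{\epsilon|w|}{8R^2}=\frac1{|\lambda|},\qquad \|\mathcal N_{\tau,\gamma}\|\le\frac{10\sqrt h\,\epsilon^2|w|}{m^3}\le\frac{5\sqrt h\,\epsilon}{4|\lambda|R}.$$

There are finitely many values of $|\lambda|$, and $R$ is proportional to $\sqrt\epsilon$. So in both cases

$$B_{\tau,\gamma}^2=0,\qquad\|B_{\tau,\gamma}\|\le1/|\lambda|,\qquad\|\mathcal N_{\tau,\gamma}\|\le C_1\sqrt\epsilon. \tag{3.4}$$

The constant does not depend on $\tau$ or $\gamma$. In particular, the size of the Cartan component of $\tau$ and the spacing of its eigenvalues never enter.

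### 3.3 The exact solution

Every $\tau\in\mathfrak g_{\mathbb C}$ lies in a Borel subalgebra, and $\tilde G$ acts transitively on these. The set $\{(\tau,\gamma):\tau\in\mathfrak b_\gamma\}$ is closed with nonempty compact fibers, so it has a measurable section $\gamma(\tau)$.

Let $\pi_\tau$ be the distribution of $\kappa^{-1}\gamma({\rm Ad}_\kappa\tau)$, where $\kappa\in\tilde G$ is Haar distributed. This is a probability measure supported on $\{\gamma:\tau\in\mathfrak b_\gamma\}$, and it depends equivariantly on $\tau$.

Let $f_R$ be a fixed smooth radial probability density on $\mathfrak g_{\mathbb C}$, rescaled to have support in the ball of radius $R/\sqrt h$. Then $\int|\nabla f_R|\le{\rm const}/R$. Define

$$B(\sigma)=\int d\tau\,f_R(\sigma-\tau)\int\pi_\tau(d\gamma)\,B_{\tau,\gamma}(\sigma). \tag{3.5}$$

This operator commutes with gauge transformations at $x$, by equivariance of $\pi_\tau$. It commutes with those at $x+1$, which act by right translation.

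It also preserves $\mathcal C$. Indeed, it is smooth in $\sigma$ and does not enlarge supports in $\sigma$. Moreover, $b_\gamma$ commutes with right translations, so it is bounded on every Sobolev space of the link, uniformly in $\gamma$.

The weights in (3.5) integrate to one. Hence $\{Q,B\}=1+\mathcal N$, where

$$\mathcal N=\int d\tau\int\pi_\tau(d\gamma)\Big[\epsilon\,(\bar\partial f_R)(\sigma-\tau)\,B_{\tau,\gamma}+f_R(\sigma-\tau)\,\mathcal N_{\tau,\gamma}\Big].$$

By (3.4),

$$\|\mathcal N\|\le C_2\sqrt\epsilon=C_2/ea. \tag{3.6}$$

Every term of $\mathcal N$ raises the degree by two, and $B$ raises it by one. The degree lies in $[-n,n]$, so $\mathcal N^{n+1}=0$ and $B\mathcal N^n=0$. Thus $1+\mathcal N$ is invertible however large $\|\mathcal N\|$ may be. We set

$$\Psi_x=B(1+\mathcal N)^{-1}=B\sum_{j=0}^{n-1}(-\mathcal N)^j. \tag{3.7}$$

On $\mathcal C$ we have $Q^2=0$, so $Q$ commutes with $1+\mathcal N=\{Q,B\}$. Therefore

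$$\{Q,\Psi_x\}=\{Q,B\}(1+\mathcal N)^{-1}=1.$$

### 3.4 Energy density

Consider the norm

$$\|X\|_+=\sup_{\|\varphi\|=1}\big(\|X\varphi\|^2+\|X^\dagger\varphi\|^2\big)^{1/2}.$$

It is at most $\sqrt2\,\|X\|$. It equals $\|X\|$ when $X^2=0$, because $X^\dagger X$ and $XX^\dagger$ then have orthogonal supports.

At each $\sigma$, the operator $B$ is an average of square-zero operators of norm at most $1/|\lambda|$. Hence $\|B\|_+\le1/|\lambda|$. With $C=\sqrt2\,C_2$, equations (3.6) and (3.7) give

$$\|\Psi_x\|_+\le\frac1{|\lambda|}\sum_{j=0}^{n-1}\Big(\frac C{ea}\Big)^j\le\frac1{|\lambda|}\Big(1+\frac C{ea}\Big)^{n-1}.$$

Now put $\Psi=N^{-1}\sum_x\Psi_x$, so that $\{Q,\Psi\}=1$. Before gauge invariance is imposed, the $\Psi_x$ are odd operators on distinct tensor factors. Thus $\{\Psi_x,\Psi_y^\dagger\}=0$ for $x\neq y$, and

$$\|\Psi\|_+^2\le N^{-1}\|\Psi_1\|_+^2.$$

For a unit vector $\varphi\in\mathcal C$, the Cauchy–Schwarz inequality gives

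$$1=\langle Q^\dagger\varphi,\Psi\varphi\rangle+\langle\Psi^\dagger\varphi,Q\varphi\rangle\le\big(\|Q\varphi\|^2+\|Q^\dagger\varphi\|^2\big)^{1/2}\,\|\Psi\|_+. \tag{3.8}$$

Substituting in (2.3) proves the lower bound in (2.4).

### 3.5 Other lattice actions

Positivity is not special to the inner product we chose. Changing the inner product changes the $Q$-exact terms of the action, and amounts to replacing $Q$ by $SQS^{-1}$.

Suppose $S$ is a product of a fixed number of layers. Suppose each layer is a tensor product of even gauge-invariant operators on disjoint blocks of bounded length, and that these operators and their inverses are uniformly bounded.

Then $S\Psi_xS^{-1}$ has range and norm bounded independently of $N$. It fails to anticommute with only boundedly many of the $(S\Psi_yS^{-1})^\dagger$. So $\|S\Psi S^{-1}\|_+^2=O(1/N)$, and (3.8) again gives a positive energy density, uniformly in $L$.

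## 4 Coulomb branch states

We now prove part (a), which contains the upper bound in (2.4). Here $\lambda$ may vanish. The parameters $N$ and $\epsilon$ are fixed, and we go far out on the Coulomb branch.

### 4.1 Abelian theory

Let $T\subset\tilde G$ be the maximal torus. Take links $t_x\in T$, each with wave function $t_x^\lambda$, and scalars $s_x\in\mathfrak t_{\mathbb C}$. After a unitary Fourier transform along the chain, the abelian version of (2.2) is

$$Q_{\rm ab}=i\sqrt N\,\lambda\cdot\psi_0+2\epsilon\,\eta_0\cdot\partial_{\bar s_0}+\sum_{p\ne0}\Big((1-e^{ip})\,s_p\cdot\psi_p^\dagger+2\epsilon\,\eta_p\cdot\partial_{\bar s_p}\Big).$$

Each component with $p\ne0$ has the form $\omega s\psi^\dagger+2\epsilon\eta\partial_{\bar s}$ with $\omega\neq0$. Both it and its adjoint annihilate

$$e^{-|\omega||s|^2/2\epsilon}\Big(1-\frac{|\omega|}{\omega}\,\eta\psi\Big)|0\rangle.$$

On a plane wave of momentum $q$ in $s_0$, the $p=0$ part is a fermionic creation operator of norm $k$, where

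$$k^2=N|\lambda|^2+\epsilon^2|q|^2.$$

Apply it to the empty state, and cut off the plane wave and the Gaussians at large radius. For every $k>\sqrt N|\lambda|$ and $\delta>0$, this gives smooth compactly supported $T^N$-invariant unit vectors $\varphi,\varphi'$ with

$$\|Q_{\rm ab}\varphi-k\varphi'\|<\delta,\qquad\|Q_{\rm ab}^\dagger\varphi'-k\varphi\|<\delta. \tag{4.1}$$

### 4.2 W multiplets

Fix $\xi$ in the open Weyl chamber, and let $M\to\infty$. Consider the slice on which every $u_x$ lies in the open chamber. Any smooth compactly supported $T^N$-invariant wave function on this slice, with all fermion components retained, extends uniquely to a gauge-invariant one. By the Weyl integration formula, the measure on the slice contains $\prod_x\prod_{\alpha>0}\langle\alpha,u_x\rangle^2$.

On the slice, use coordinates

$$\sigma_x=M\xi+s_x+iY_x,\qquad g_x=t_xe^{X_x},\qquad X_x,Y_x\in\mathfrak t^\perp,$$

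with $X_x$ small. For $\zeta\in\mathfrak t$, the vector fields $\zeta g$ and $g\zeta$ have $(t,X)$ components exactly $(\zeta,0)$ and $(\zeta,-[\zeta,X])$. Therefore $Q=Q_{\rm ab}+Q_\perp+\mathcal E$, where

$$Q_\perp=\sum_x\Big(d_{X_x}+M\iota_{X_x}([\xi,X_x])+i\epsilon\,\eta_x^\perp\cdot\partial_{Y_x}-i\epsilon^{-1}M[\xi,Y_x]\cdot\eta_x^\dagger\Big).$$

Here $\iota_X$ denotes contraction in the $X$ directions. The remainder $\mathcal E$ has two kinds of terms.

1. There are the multiplication operators
$$\iota_{X_x}([s_{x+1},X_x]),\qquad i\iota_x(Y_x)-i\iota'_x(Y_{x+1}),\qquad -i\epsilon^{-1}[{\rm Re}\,s_x,Y_x]\cdot\eta_x^\dagger.$$
They are independent of $M$ and vanish at $X=Y=0$.

2. There is the derivative $\epsilon\,\eta_x^\perp\cdot\partial_{u_x^\perp}$, normal to the slice. By the Gauss law, the derivative along $[\zeta,u_x]$ is minus the action of $\zeta$ on all the other variables. The inverse of ${\rm ad}\,u_x$ on $\mathfrak t^\perp$ is $O(1/M)$. So this term is a combination, with $O(1/M)$ coefficients, of first-order operators independent of $M$.

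The operator $Q_\perp$ is a sum over root planes of links and sites. Up to a constant factor, each summand is $d+\iota_V$ on $\mathbb R^2$, where $V=\omega(y_1\partial_2-y_2\partial_1)$ and $\omega$ is a nonzero real multiple of $M$. This operator and its flat adjoint both annihilate the rotation-invariant even form

$$e^{-|\omega|(y_1^2+y_2^2)/2}\big(1-{\rm sgn}(\omega)\,dy_1\wedge dy_2\big).$$

Let $\Omega_M$ be the normalized product of these forms, cut off $T^N$-invariantly at a fixed small radius. The cutoff introduces exponentially small errors.

On $\Omega_M$, a factor of $X$ or $Y$ costs $M^{-1/2}$ in norm, and a derivative costs $M^{1/2}$. Both kinds of terms in $\mathcal E$ are therefore $O(M^{-1/2})$ on $\Omega_M\otimes\varphi$.

### 4.3 Trial states

The link metric is not the flat product metric in $(t,X)$, and this affects $Q^\dagger$. Write the true inner product on link forms, including its volume element, as the flat one weighted by a positive matrix $\mathcal M(t,X)$. This matrix is smooth, $T^N$-equivariant and independent of $M$, and $\mathcal M=1+O(|X|)$.

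The true adjoint of the link part of $Q$ is $\mathcal M^{-1}(\text{flat adjoint})\mathcal M$. The adjoint of the site part commutes with $\mathcal M$, apart from its Gauss law term. That term is again $O(M^{-1/2})$ on our states. We therefore choose

$$\Phi_M=\Omega_M\otimes\varphi,\qquad\Phi'_M=\mathcal M^{-1}(\Omega_M\otimes\varphi').$$

On their supports the Weyl density is constant up to a relative error $O(1/M)$, and we absorb this constant into the normalization. Both states extend to elements of $\mathcal C$, since $\lambda\in\Lambda_\theta$. Their norms tend to one.

The estimates of section 4.2 and their flat adjoints give

$$Q\Phi_M=\Omega_M\otimes Q_{\rm ab}\varphi+O(M^{-1/2}),\qquad Q^\dagger\Phi'_M=\mathcal M^{-1}\big(\Omega_M\otimes Q_{\rm ab}^\dagger\varphi'\big)+O(M^{-1/2}).$$

Since $\mathcal M^{-1}-1$ is also $O(M^{-1/2})$ on these states, (4.1) implies that for large $M$

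$$\|Q\Phi_M-k\Phi'_M\|\le2\delta,\qquad\|Q^\dagger\Phi'_M-k\Phi_M\|\le2\delta. \tag{4.2}$$

Let $\Pi$ and $\Pi'$ project onto the closures of the ranges of $Q^\dagger$ and $Q$. These ranges are orthogonal. By (4.2), the vectors $(1-\Pi)\Phi_M$ and $(1-\Pi')\Phi'_M$ have norm at most $2\delta/k$.

Put $\Xi=\Pi\Phi_M+\Pi'\Phi'_M$. The operators $Q(1-\Pi)$, $Q^\dagger\Pi$, $Q\Pi'$ and $Q^\dagger(1-\Pi')$ all vanish. Hence

$$(Q+Q^\dagger)\Xi=Q\Phi_M+Q^\dagger\Phi'_M,\qquad\|(Q+Q^\dagger-k)\Xi\|\le8\delta.$$

Also $\|\Xi\|^2\to2$ as $M\to\infty$ and then $\delta\to0$. So $k$ lies in the spectrum of $Q+Q^\dagger$, and $\frac12e^2ak^2$ lies in the spectrum of $H$.

This holds for every $k>\sqrt N|\lambda|$, and the spectrum is closed. Part (a) follows, and the theorem is proved. ∎

## 5 Summary and comparison with prior results

For simple groups of adjoint type, the nonzero values of $\lambda$ are the minuscule weights, up to the Weyl group. We normalize long roots to have squared length two. The coefficients in (2.4) are then as follows.

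| $G$ | Unbroken angle $\theta=\rho$ | $\lvert\lambda\rvert^2$ at the other angles |
|---|---|---|
| $SU(k)/\mathbb Z_k$ | $k(k-1)/2 \bmod k$ | $j(k-j)/k$, where $j\equiv\theta-\rho$ and $0<j<k$ |
| $SO(2k+1)$, $k\ge2$ | nontrivial | $k/4$ |
| $Sp(2k)/\mathbb Z_2$ | $k(k+1)/2\bmod2$ | $1/2$ |
| $SO(2k)/\mathbb Z_2$, $k\ge3$ | $k(k-1)/2$ times the vector class | $1$ if $\theta-\rho$ is the vector class, $k/4$ if it is a spinor class |
| $E_6/\mathbb Z_3$ | trivial | $4/3$ |
| $E_7/\mathbb Z_2$ | nontrivial | $3/2$ |

The middle column is the list found in [2,4]. The last column gives the energy density at strong lattice coupling, in units of $e^2/2$, and an upper bound at every coupling.

As a consistency check, isomorphic groups give the same entries. Both $SO(5)$ and $Sp(4)/\mathbb Z_2$ give $1/2$. Both $SO(6)/\mathbb Z_2$ and $SU(4)/\mathbb Z_4$ give $3/4,\ 1,\ 3/4$.

Decomposition [18] holds exactly on the lattice. The Gauss law forces all links to carry the same central character, so the $\tilde G$ theory is the direct sum of the adjoint-group theories over all $\theta$. Exactly one summand has zero vacuum energy. Every simply connected group therefore has $E_0=0$ at every lattice spacing, in accord with the simulations [7,8]. This is a statement about the bottom of the spectrum, and we do not claim a normalizable zero-energy state.

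Probe charges at the ends of space shift $\theta$ by their central character [19]. The energy densities in (2.4) are thus the string tensions above the supersymmetric vacuum, and they are positive for every nontrivial central character. For $SU(k)$ at strong lattice coupling, the $j$-string has tension

$$\frac{e^2\,j(k-j)}{2k}.$$

This is smaller by a factor of $k+1$ than the value $\frac12e^2\langle\lambda,\lambda+2\rho\rangle$ of nonsupersymmetric Yang–Mills theory. Supersymmetry breaking by flux tubes is also discussed for (1,1) adjoint QCD in [20].

## 6 Conclusions

We have strengthened the supersymmetry breaking pattern of [4] to a nonperturbative, quantitative theorem in the lattice-regularized theory. It holds for all compact connected semisimple groups, all couplings and all volumes, and no region of field space is excluded.

Two limitations remain. First, we have not constructed the continuum limit. The upper bound and the vanishing of $E_0$ at $\theta=\rho$ are independent of $a$. The lower bound, however, decreases like $e^2(ea)^{2n-2}$ as $a\to0$, so it does not prove that the tensions stay positive in that limit. We conjecture that the upper bound in (2.4) is an equality for all $ea$. Second, we have not shown that the infrared theory at $\theta=\rho$ is free, as proposed in [1].
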